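# Diameter and Distances in Circle Graphs via Interval Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circle graphs were introduced by Even and Itai as the intersection graphs of chords of a circle. This paper studies their shortest paths by repeatedly expanding intervals of the chord diagram. We derive an exact formula for the distance between two chords and use it to compute all eccentricities, hence the diameter and the radius, in deterministic time $O(n\log^3 n)$ from the diagram. To our knowledge, no truly subquadratic algorithm was known. The usual methods do not apply, because circle graphs have unbounded distance VC-dimension. The formula also yields the Wiener index in time $\tilde O(n^{4/3})$, and exact distance labels of $O(\sqrt n)$ bits, a size we prove optimal.

## 1 Introduction

*Circle graphs* are among the oldest classes of geometric intersection graphs. Even and Itai [EI71] encountered them when sorting permutations with stacks. They include the permutation, outerplanar and distance-hereditary graphs, and they play the role for vertex-minors that planar graphs play for minors [GKMW23]. A chord diagram describes such a graph by $2n$ integers, although it may have $\Theta(n^2)$ edges. A diagram can be found from adjacency lists in almost linear time [GPTC14], and by recent work in linear time [PR25]. One would therefore like algorithms whose running time is close to the size of the diagram, as is known for maximum clique [Tis15].

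For the diameter, the obvious method runs one search per vertex and takes quadratic time. Linear time is possible for distance-hereditary graphs, and more generally for graphs with small prime split components [CDP19]. For intersection graphs of arbitrary segments, the problem is at least as hard as Orthogonal Vectors [BKK+22]. Several geometric classes do have truly subquadratic algorithms, which rely on bounding the VC-dimension of the family of balls [DHV22, CCG+25, CCG+26]. An example is the $\tilde O(n^{2-1/32})$ bound of Chan et al. [CCG+26] for axis-parallel segments in general position. Those authors single out near-linear time as a major open goal. Chords fall outside this framework, since their balls of radius two already have unbounded VC-dimension (Remark 6.5).

The closest work on distances in general circle graphs is by Dragan et al. [DCKX12], who approximate them within an additive error of two by $O(\log n)$ spanning trees. Short *exact* distance labels are known for subclasses: $O(\log^2 n)$ bits for distance-hereditary graphs [GP03], and $O(\log n)$ bits for permutation graphs [BG09, GJ25].

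This paper computes all eccentricities of a circle graph in time $O(n\log^3 n)$ from its diagram. With [PR25], this is $O(|E|+n\log^3 n)$ from adjacency lists. We also compute the Wiener index in time $\tilde O(n^{4/3})$, and show that the optimal size of exact distance labels is $\Theta(\sqrt n)$.

Algorithm 1 outlines the eccentricity computation. The procedure Test$(c,s)$ decides whether $c$ has eccentricity at least $s$.

> **Algorithm 1: Eccentricities**
>
> *Input:* a chord diagram of a connected graph with $n\ge2$ vertices.
>
> 1. Compute a breadth-first ordering $c_1,\dots,c_n$. Set $\operatorname{ecc}(c_1)$ to the depth of the search tree.
> 2. For $i=2,\dots,n$, let $s$ be the eccentricity of the parent of $c_i$.
>    - If Test$(c_i,s+1)$ succeeds, set $\operatorname{ecc}(c_i)=s+1$.
>    - Otherwise, if $s=1$ or Test$(c_i,s)$ succeeds, set $\operatorname{ecc}(c_i)=s$.
>    - Otherwise set $\operatorname{ecc}(c_i)=s-1$.

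We first express each distance through the times at which growing intervals leave fixed ones, together with at most one rectangle emptiness condition (Section 3). Rounding these times to multiples of powers of two gives an $O(\log^3 n)$ implementation of Test (Section 4). We then show that everything except the rectangle condition reduces to comparisons between short records (Section 5). The results on the Wiener index and on labels follow (Section 6).

## 2 Preliminaries

Throughout, $G$ is a connected circle graph with $n\ge 2$ vertices. A disconnected graph is treated one component at a time. The *eccentricity* of a vertex $c$ is $\operatorname{ecc}(c)=\max_d \operatorname{dist}(c,d)$. The *Wiener index* is the sum of the distances over all unordered pairs. A *distance labelling scheme* assigns bit strings to vertices so that a decoder, which does not know the graph, can recover any distance from the two labels.

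We write $[P]$ for $1$ if $P$ holds and $0$ otherwise, and $\tilde O$ hides polylogarithmic factors. All algorithms are deterministic and run on a word RAM. We use range trees [BCKO08]: in any fixed dimension, after $\tilde O(q)$ preprocessing of $q$ weighted points, the number and total weight of the points in a box can be found in polylogarithmic time.

### 2.1 Chord diagrams and expansions

Number the *endpoints* of the chords $1,\dots,2n$ around the circle and view them on the real line. A chord $c$ has ends $l_c<r_c$. Put $I_c=[l_c,r_c]$ and $I_c^\circ=(l_c,r_c)$. The *partner* $\pi(p)$ of an endpoint $p$ is the other end of its chord, and $\pi(A)$ is the set of partners of the endpoints in $A$.

A *cut* is one of the numbers $\frac32,\frac52,\dots,2n-\frac12$. A *span* is a closed interval of positive length whose ends are endpoints or cuts. Every span contains an endpoint. A *window* is a nonempty open interval whose ends are endpoints.

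**Definition 2.1.** The *expansion* $\varphi(K)$ of a span $K$ is the smallest span containing $K\cup\pi(K)$. The *escape time* of $K$ from a window $W$ is
$$e(K,W)=\min\{t\ge0:\varphi^t(K)\not\subseteq W\}.$$
For a cut $m\in W$, the window $\psi_m(W)$ is the component containing $m$ of the set obtained from $W$ by removing the endpoints whose partners are outside $W$.

If $\varphi(K)=K$, then no chord with an end in $K$ crosses a chord without one, so $K=[1,2n]$ by connectivity. Hence every span reaches $[1,2n]$ within $2n$ expansions, and escape times are finite.

**Lemma 2.2.** *Let $K$ be a span, $W$ a window containing the cut $m$, and $j\ge0$. If $K\subseteq\psi_m^j(W)$, then $\varphi^j(K)\subseteq W$. The converse holds when $m\in K$.*

*Proof.* We have $\varphi(K)\subseteq W$ exactly when $K\subseteq W$ and no endpoint in $K$ has its partner outside $W$. This proves both statements for $j=1$. The general case follows by induction. ∎

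### 2.2 The cut tree

Fix a binary tree on the leaves $1,\dots,2n$, obtained by repeated halving. Identify each internal node with the cut $m$ separating its two subtrees. Let $X_m$ be the set of leaves below $m$, let $n_m=|X_m|$, and let $C_m$ be the set of chords with an end in $X_m$. Then $\sum_m n_m=O(n\log n)$, and each chord belongs to $O(\log n)$ sets $C_m$.

For an endpoint $p$, let $L(p)$ and $R(p)$ be the sets of its ancestors that are respectively smaller and larger than $p$.

**Remark 2.3.** If $p<q$, then $R(p)\cap L(q)$ consists of the lowest common ancestor of $p$ and $q$, denoted $\operatorname{cut}(p,q)$. Otherwise it is empty.

## 3 Distances in a chord diagram

### 3.1 Paths between arcs

An *arc* is a nonempty set of cyclically consecutive endpoints. We identify a span with the arc of endpoints it contains, and write $\overline W$ for the arc of endpoints outside a window $W$. We often use the following fact: if a chord has both ends in an arc, then every chord crossing it has an end in that arc.

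For disjoint arcs $A$ and $B$, let $\delta(A,B)$ be the least number of chords on a path of $G$ whose first chord has an end in $A$ and whose last chord has an end in $B$.

**Lemma 3.1.** *Let $A$ and $B$ be disjoint arcs.*

1. *If the extreme points of $A$ are the ends of a chord $c$, and those of $B$ are the ends of a chord $d$, then $\operatorname{dist}(c,d)=1+\delta(A,B)$.*
2. *Let $A'$ be an arc disjoint from $B$ that contains $A\cup\pi(A)$ and has both extreme points in $A\cup\pi(A)$. Then $\delta(A,B)=1+\delta(A',B)$.*

*Proof.* (1) The chords $c$ and $d$ do not cross. The interior of a shortest path between them goes from $A$ to $B$, so $\delta(A,B)\le\operatorname{dist}(c,d)-1$.

Conversely, take a path realizing $\delta(A,B)$. Its first chord has exactly one end in $A$, since otherwise the path could start at its second chord. Thus the first chord crosses $c$. Likewise, the last chord crosses $d$.

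(2) The first chord of a path from $A$ to $B$ has both ends in $A'$. There is therefore a second chord, and it has an end in $A'$. This gives $\delta(A',B)\le\delta(A,B)-1$.

Conversely, take a path from $A'$ to $B$, and let $z$ be its last chord with an end $p\in A'$. Then $\pi(p)\notin A'$. If $p\in A$, we can start the path at $z$. Otherwise $p$ lies between $A$ and an extreme point $q\notin A$ of $A'$. Here $\pi(q)\in A$, so $p\neq q$ and the chord $\{q,\pi(q)\}$ crosses $z$. Starting with this chord and continuing from $z$ gives a path from $A$ to $B$ with at most one additional chord. ∎

Let $K\subseteq W$ be a span and a window. If $\varphi(K)\not\subseteq W$, then $\delta(K,\overline W)=1$. Otherwise Lemma 3.1(2) applies with $A'=\varphi(K)$. By induction,
$$\delta(K,\overline W)=e(K,W).\tag{1}$$

### 3.2 The distance formula

**Definition 3.2.** For a chord $c$ and a cut $m$, let
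$$t_m(c)=\min\{t\ge 0:m\in\varphi^t(I_c)\},\qquad K_m(c)=\varphi^{t_m(c)}(I_c).$$

- If $t_m(c)=0$, put $W_m(c)=I_c^\circ$.
- Otherwise put $A_m(c)=\varphi^{t_m(c)-1}(I_c)$. Let $W_m(c)$ be the window between the predecessor and the successor of $m$ among the endpoints in $A_m(c)\cup\pi(A_m(c))$.

In both cases $m\in W_m(c)\subsetneq K_m(c)$.

**Lemma 3.3.** *If $I_d\subseteq W_m(c)$, then $\operatorname{dist}(c,d)=1+t_m(c)+e(I_d,W_m(c))$.*

*Proof.* Write $t=t_m(c)$ and $W=W_m(c)$. If $t=0$, apply Lemma 3.1(1) to $\overline W$ and $I_d$, and then (1). If $t\geq1$, then $I_d$ is disjoint from $A_m(c)$, and Lemma 3.1 gives
$$\operatorname{dist}(c,d)=1+\delta(I_c,I_d)=t+\delta(A_m(c),I_d)=t+1+\delta(\overline W,I_d).$$
Again (1) concludes. ∎

Two chords that do not cross have nested or disjoint spans. We treat these cases in turn.

**Lemma 3.4 (Nested spans).** *Suppose $I_d\subseteq I_c^\circ$. Let $m_1=\operatorname{cut}(l_c,l_d)$ and $m_2=\operatorname{cut}(r_d,r_c)$. Choose $m\in\{m_1,m_2\}$ minimizing $t_m(d)$, preferring $m_1$ in a tie. Then $c,d\in C_m$, $t_m(c)=0$, $t_m(d)\ge1$ and $A_m(d)\subseteq I_c^\circ$. Moreover,*
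$$\operatorname{dist}(c,d)=1+t_m(d)+e(K_m(d),I_c^\circ).$$

*Proof.* We have $l_c<m_1<l_d<r_d<m_2<r_c$, and each of $X_{m_1},X_{m_2}$ contains an end of both chords. By the choice of $m$, the span $A_m(d)$ contains neither cut, so it lies in $(m_1,m_2)$. Hence $e(I_d,I_c^\circ)=t_m(d)+e(K_m(d),I_c^\circ)$, and Lemma 3.3 applies. ∎

Suppose now that a cut $m$ lies between $I_c$ and $I_d$. Put $\varepsilon_m(c,d)=0$ if some chord joins $A_m(c)$ to $A_m(d)$, and $\varepsilon_m(c,d)=1$ otherwise.

**Theorem 3.5 (Disjoint spans).** *If $r_c<m<l_d$, then*
$$\operatorname{dist}(c,d)=t_m(c)+t_m(d)+\varepsilon_m(c,d)+e(K_m(c),W_m(d))+e(K_m(d),W_m(c)).$$
*If one of the two escape times is positive, then the other is zero and $\varepsilon_m(c,d)=1$.*

*Proof.* Omit the subscript $m$. Let $A=A(c)$ and $B=A(d)$, which lie on opposite sides of $m$. By Lemma 3.1,
$$\operatorname{dist}(c,d)=t(c)+t(d)-1+\delta(A,B).$$

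Suppose first that $K(c)\subseteq W(d)$. Lemma 3.1(2) and (1) give
$$\delta(A,B)=1+\delta(A,\overline{W(d)})=1+e(A,W(d))=2+e(K(c),W(d)).$$
In particular $\varepsilon(c,d)=1$. The other escape time is zero, because $W(c)\subsetneq K(c)\subseteq W(d)\subsetneq K(d)$. So the theorem holds in this case, and symmetrically when $K(d)\subseteq W(c)$.

Now suppose neither inclusion holds, so both escape times are zero. If $\delta(A,B)\le2$, then $\delta(A,B)=1+\varepsilon(c,d)$, as required. We show that $\delta(A,B)\ge3$ is impossible.

Assume $\delta(A,B)\ge3$. Let $\alpha$ be the chord from $A$ to $\max K(c)$, and $\beta$ the chord from $B$ to $\min K(d)$. These chords are distinct and do not cross. Their spans both contain $m$, so they are nested. By symmetry, assume $I_\alpha\subset I_\beta$.

Then $r_\alpha<r_\beta\in B$. Also $r_\alpha\notin B$, since $\delta(A,B)>1$. Thus $K(c)$ is disjoint from $B$. Lemma 3.1(2) gives $\delta(K(c),B)\ge2$, so $K(c)$ is disjoint from $\pi(B)$ as well. As $K(c)$ is an interval containing $m$, it lies in $W(d)$, a contradiction. ∎

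## 4 An incremental eccentricity algorithm

This section implements Test. After describing the basic operations, we handle the pairs for which both escape times in Theorem 3.5 vanish, and then all remaining pairs. Let $h$ be the least integer with $2^h>2n$.

### 4.1 The data structure

The next lemma uses the folklore technique of repeatedly squaring a map on intervals.

**Lemma 4.1.** *After $O(n\log^2n)$ preprocessing, the following can be computed for all $a\le h$ and $t\le2^h$:*

1. *$\varphi^{2^a}(K)$, in constant time;*
2. *$\varphi^t(K)$, $e(K,W)$, $\psi_m^{2^a}(W)$, and the first time at which the expansions of $K$ contain a given cut or span, in time $O(\log n)$;*
3. *$\psi_m^t(W)$, and the predecessor or successor of a given number in $\pi(K)$, in time $O(\log^2n)$.*

*Proof.* If two spans $K,K'$ intersect, then $\varphi^t(K\cup K')=\varphi^t(K)\cup\varphi^t(K')$. For each $a$, store the images under $\varphi^{2^a}$ of the $O(n)$ spans of length $\frac12$. Add sparse tables for range minima of their left ends and range maxima of their right ends. This gives (1). Level $a+1$ is built from level $a$ in time $O(n\log n)$.

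The other queries about $\varphi$ use at most $h+1$ jumps of decreasing size. By Lemma 2.2, the right end of $\psi_m^{2^a}(W)$ is the least endpoint $p>m$ with $\varphi^{2^a}([m,p])\not\subseteq W$. Binary search finds it, and the left end is symmetric. Composing these operations gives $\psi_m^t$. The last query is answered by a range tree on the points $(p,\pi(p))$. ∎

Consequently, the objects of Definition 3.2 can be computed for all $m$ and all $c\in C_m$ in total time $O(n\log^3n)$.

### 4.2 Empty rectangles

Define the following subsets of $C_m$:
$$\operatorname{Left}(m)=\{c:m\in R(r_c)\},\qquad \operatorname{Right}(m)=\{d:m\in L(l_d)\}.$$
By Remark 2.3, a pair with $r_c<l_d$ belongs to $\operatorname{Left}(m)\times\operatorname{Right}(m)$ for exactly one $m$. We call it *the cut of the pair*.

**Lemma 4.2.** *In time $O(n_m\log^2n)$, one can compute a set $P_m$ of at most $2n_m$ points, with distinct abscissas and distinct ordinates, such that the following holds. For $c\in\operatorname{Left}(m)$ and $d\in\operatorname{Right}(m)$, we have $\varepsilon_m(c,d)=1$ if and only if $A_m(c)\times A_m(d)$ contains no point of $P_m$.*

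*Proof.* Represent a chord $z$ by the point $(l_z,r_z)$. Take all chords of $C_m$. In addition, for each $c\in\operatorname{Left}(m)$, take the chord from $A_m(c)$ whose other end is smallest among those exceeding $\max X_m$, if there is one.

Every point in the rectangle represents a chord joining the two spans. Conversely, suppose $z$ joins them. If $r_z\in X_m$, then $z$ was taken. Otherwise the additional chord taken for $c$ has its right end in
$$(\max X_m,r_z]\subseteq[l_d,r_z]\subseteq A_m(d).\qquad∎$$

**Lemma 4.3.** *Consider at most $q$ points, at most $q$ intervals $A$ on the $x$-axis, and at most $q$ intervals $B$ on the $y$-axis. In total time $O(q\log q)$, one can decide for every $A$ whether some rectangle $A\times B$ is empty.*

*Proof.* Assume there is at least one $B$. Remove duplicates, and discard every $B$ that contains another. The remaining intervals have the same order by left ends as by right ends. So those containing a given ordinate are consecutive.

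Sort the points by abscissa. Call a range $[i,j]$ of points *free* if some $B$ contains none of their ordinates. Subranges of a free range are free. Hence the largest $j\ge i-1$ for which $[i,j]$ is free is nondecreasing in $i$.

Two pointers compute all these values with $O(q)$ insertions and deletions of points. For each $B$, maintain the number of current points whose ordinates it contains. A segment tree with range addition and global minimum does this in time $O(\log q)$ per update. Finally, each $A$ determines a range of points, and we look up whether that range is free. ∎

Let $\nu(c)$ be the maximum of $t_m(c)+t_m(d)+\varepsilon_m(c,d)$ over all $d$ whose span is disjoint from $I_c$, where $m$ is the cut of the pair. Put $\nu(c)=0$ if there is no such $d$. Theorem 3.5 gives $\nu(c)\le\operatorname{ecc}(c)$.

**Corollary 4.4.** *All values $\nu(c)$ can be computed in time $O(n\log^3n)$.*

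*Proof.* Fix $m$. Since $\varepsilon_m\in\{0,1\}$, the maximum over $d\in\operatorname{Right}(m)$ is attained among the chords with largest $t_m(d)$. Apply Lemma 4.3 to $P_m$, the spans $A_m(c)$ for $c\in\operatorname{Left}(m)$, and the spans $A_m(d)$ of these chords. Repeat with the two sides exchanged, and sum the costs over $m$. ∎

### 4.3 Rounded times

By Lemma 2.2, an inclusion $\varphi^\rho(I_d)\subseteq W$ can be checked at any intermediate time at which the expanded span contains $m$. We store few times per chord, chosen so that every query shares a suitable one. Define
$$\operatorname{Up}(t)=\{2^a\lceil t/2^a\rceil:0\le a\le h\},\qquad \operatorname{Down}(\rho)=\{2^a\lfloor \rho/2^a\rfloor:0\le a\le h\}.$$
Consecutive elements of either set differ by a power of two.

**Lemma 4.5.** *If $0\le t\le\rho<2^h$, then $\operatorname{Up}(t)\cap\operatorname{Down}(\rho)\neq\emptyset$.*

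*Proof.* Take the largest $a\le h$ such that $[t,\rho]$ contains a multiple of $2^a$. This multiple is unique. Indeed, for $a<h$, one of any two consecutive multiples is divisible by $2^{a+1}$, and for $a=h$ only $0$ is possible. The multiple therefore equals both roundings. ∎

We now build tables $\mathcal K(m,j)$ of spans and $\mathcal W(m,j)$ of windows. For each cut $m$ and each $d\in C_m$, with $t=t_m(d)$:

- for each $j\in\operatorname{Up}(t)$, insert $\varphi^j(I_d)$ into $\mathcal K(m,j)$ and $\psi_m^{j-t}(W_m(d))$ into $\mathcal W(m,j)$;
- if $t\ge1$, also insert $A_m(d)=\varphi^{t-1}(I_d)$ into $\mathcal K(m,t-1)$.

There are $O(n\log^2n)$ entries. Going through $\operatorname{Up}(t)$ in increasing order computes each in time $O(\log n)$.

Keep the nonempty tables in a search tree. Sort each table by left end, and store prefix maxima and suffix minima of the right ends. We can then decide in time $O(\log n)$ whether a table has an entry containing, or contained in, a given interval. Store the windows $I_d^\circ$ in one further table of this kind. The whole construction takes time $O(n\log^3n)$.

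> **Algorithm 2: Test$(c,s)$, for $2\le s\le n$**
>
> 1. Succeed if $\nu(c)\ge s$.
> 2. Succeed if $\varphi^{s-2}(I_c)\subseteq I_d^\circ$ for some chord $d$.
> 3. For each $m$ with $c\in C_m$ and $\rho:=s-2-t_m(c)\ge0$, and each $j\in\operatorname{Down}(\rho)$:
>    - (a) succeed if $\psi_m^{\rho-j}(W_m(c))$ contains an entry of $\mathcal K(m,j)$;
>    - (b) succeed if $\varphi^{\rho-j}(K_m(c))$ is contained in an entry of $\mathcal W(m,j)$.
> 4. Fail.

### 4.4 Correctness and running time

**Lemma 4.6.** *Test$(c,s)$ succeeds if and only if $\operatorname{ecc}(c)\ge s$.*

*Proof.* Success at step 1 is correct because $\nu(c)\le\operatorname{ecc}(c)$. Success at step 2 is correct by Lemma 3.3, applied with any cut in $I_d$.

Suppose step 3 succeeds with an entry inserted for $d$. By Lemma 2.2, steps 3(a) and 3(b) respectively give
$$\varphi^{s-2-t_m(c)}(I_d)\subseteq W_m(c)\qquad\text{and}\qquad\varphi^{s-2-t_m(d)}(I_c)\subseteq W_m(d).$$
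In either case Lemma 3.3 gives $\operatorname{dist}(c,d)\ge s$.

Conversely, suppose $\operatorname{ecc}(c)\ge s$. Choose $d$ at distance exactly $s$ from $c$. The two chords do not cross. If $I_c\subset I_d$, then step 2 succeeds by Lemma 3.3. Otherwise let $m$ be the cut of Lemma 3.4 if $I_d\subset I_c$, and the cut of the pair if the spans are disjoint. In both cases $c,d\in C_m$. Put $\rho=s-2-t_m(c)$.

*Case 1: the formula of Lemma 3.4 or Theorem 3.5 contains a positive escape time $e$.* That formula gives $\rho=t_m(d)+e-1\geq t_m(d)$. By Lemma 4.5, choose $j\in\operatorname{Up}(t_m(d))\cap\operatorname{Down}(\rho)$.

If $e=e(K_m(d),W_m(c))$, then $\varphi^\rho(I_d)\subseteq W_m(c)$. Since $m\in\varphi^j(I_d)$, Lemma 2.2 gives $\varphi^j(I_d)\subseteq\psi_m^{\rho-j}(W_m(c))$. So step 3(a) succeeds.

If $e=e(K_m(c),W_m(d))$, then $\varphi^{\rho-t_m(d)}(K_m(c))\subseteq W_m(d)$. Lemma 2.2 gives $\varphi^{\rho-j}(K_m(c))\subseteq\psi_m^{j-t_m(d)}(W_m(d))$. So step 3(b) succeeds.

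*Case 2: the escape times in the formula vanish.* If the spans are disjoint, then $\nu(c)\ge s$. If $I_d\subset I_c$, then $\rho=t_m(d)-1\ge0$, and $A_m(d)\subseteq W_m(c)$ by Lemma 3.4. So step 3(a) succeeds with $j=\rho$. ∎

We can now prove our main result.

**Theorem 4.7.** *Given a chord diagram with $n$ chords, all eccentricities of its circle graph can be computed in time $O(n\log^3n)$.*

*Proof.* The eccentricities of adjacent vertices differ by at most one, so Algorithm 1 is correct by Lemma 4.6.

For the breadth-first search, keep the endpoints of undiscovered chords in a segment tree storing minimum and maximum partners. To process $c$, repeatedly extract a chord with one end in $I_c^\circ$ and the other outside. The search takes time $O(n\log n)$ in total.

The preprocessing above takes time $O(n\log^3n)$. A call to Test examines $O(\log^2n)$ pairs $(m,j)$. Going through $\operatorname{Down}(\rho)$ in decreasing order, each pair costs $O(\log n)$ by Lemma 4.1. There are fewer than $2n$ calls. ∎

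## 5 Separating the distance function

To sum distances or to label vertices, we need the exact escape time of every pair. We obtain it from a constant number of intermediate spans.

### 5.1 Four hubs

Fix cuts $x<m<y$. Define four *hubs*:

- $H_1=[x,m]$ and $H_2=[m,y]$;
- $H_3$ is the chord span containing $H_1$ with smallest right end, or $H_1$ if there is none;
- $H_4$ is the chord span containing $H_2$ with largest left end, or $H_2$ if there is none.

They can be found by Lemma 4.1(3).

**Lemma 5.1.** *Let $K$ be a span with $m\in K$ and $\varphi(K)\subset(x,y)$, and let $W\supset[x,y]$ be a window. Put*
$$i_k=\min\{t:H_k\subseteq\varphi^t(K)\},\qquad j_k=e(H_k,W),\qquad W_k=\psi_m^{j_k}(W).$$
*Then*
$$e(K,W)=\min_{1\le k\le4}\Big(i_k+j_k-2+[\varphi^{i_k-2}(K)\subseteq W_k]+[\varphi^{i_k-1}(K)\subseteq W_k]\Big).$$

*Proof.* Write $e=e(K,W)$. Every hub contains $x$ or $y$, so $i_k\ge2$. Monotonicity of $\varphi$ gives $e\le i_k+j_k$. By Lemma 2.2, the two brackets equal $[e>i_k+j_k-2]$ and $[e>i_k+j_k-1]$. The $k$th term is therefore $\max(e,i_k+j_k-2)$. It remains to find $k$ with $i_k+j_k\le e+2$.

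By (1), there is a path $z_1,\dots,z_e$ from $K$ to $\overline W$. Observe that if $z_s$ has an end in a span $H$, then $I_{z_{s+u}}\subseteq\varphi^{u+1}(H)$ for $0\le u\le e-s$.

Let $z_s$ be the first chord whose span is not contained in $(x,y)$. Since $s\ge2$, it has an end in $(x,y)$. By symmetry, assume its other end is smaller than $x$.

If the right end of $z_s$ is smaller than $m$, the observation gives $i_1\le s$ and $j_1\le e-s+1$.

Otherwise $I_{z_s}\supseteq H_1$, so $H_3=I_z$ for some chord $z$. As $l_z\notin\varphi(K)$, the chord $z$ has no end in $K$. Since $m\in K\cap I_z$, we get $K\subset I_z^\circ$. By the choice of $z$, the span of $z_s$ is not contained in $I_z^\circ$. Let $z_u$ be the first chord of the path with this property. It has an end in $I_z^\circ$, and its span contains an end of $z$. The observation now gives $i_3\le u+1$ and $j_3\le e-u+1$. ∎

### 5.2 Records

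A *record* is a tuple of a constant number of multiples of $\frac12$, each of magnitude $O(n)$.

**Definition 5.2.** A function $f(a,b)$ is *separable* if
$$f(a,b)=\sum_{u\in U(a)}\ \sum_{v\in V(b)}F(u,v),$$
where:

- $U(a)$ and $V(b)$ are lists of records, each computable from its own argument in polylogarithmic time after the preprocessing of Lemma 4.1;
- $F$ is a decision tree of constant size, independent of the diagram, whose tests and outputs are affine in the entries of $u$ and $v$.

We may attach a *key* to each record and let $F$ return zero unless the keys agree. In particular, a sum of constantly many separable functions is separable.

Put $\varepsilon(c,d)=\varepsilon_m(c,d)$ if the two spans are disjoint and $m$ is the cut of the pair. Put $\varepsilon(c,d)=0$ otherwise.

**Proposition 5.3.** *The function $f(c,d)=[l_c<l_d]\,(\operatorname{dist}(c,d)-\varepsilon(c,d))$ is separable.*

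*Proof.* Fix a cut $m$. We first show that $e(K,W)$ is separable on spans $K\ni m$ with integer ends and windows $W\ni m$, with a tree $F$ independent of $m$. Write $\varphi(K)=[l,r]$ and $W=(a,b)$. Then
$$e(K,W)=[K\subseteq W\text{ and }\varphi(K)\not\subseteq W]+[\varphi(K)\subseteq W]\,e(K,W).$$
The first term needs one record on each side. For the second, use the notation of Lemma 5.1.

- Give $K$ one record for each key $(x,y)\in L(l)\times R(r)$. It holds $i_k$, $\varphi^{i_k-2}(K)$ and $\varphi^{i_k-1}(K)$ for $k=1,\dots,4$.
- Give $W$ one record for each key $(x,y)\in R(a)\times L(b)$ with $x<m<y$. It holds $j_k$ and $W_k$ for $k=1,\dots,4$.

By Remark 2.3, exactly one key is shared if $\varphi(K)\subseteq W$, and none otherwise. Lemma 5.1 supplies $F$, and Lemma 4.1 computes the records.

Now write $f$ as the sum of its restrictions to three kinds of pairs.

*Crossing chords* contribute $[l_c<l_d<r_c<r_d]$, which is separable.

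*For disjoint spans*, use the keys $m\in R(r_c)$ for $c$ and $m\in L(l_d)$ for $d$. One key is shared if $r_c<l_d$, and none otherwise. Under key $m$, store the records for $t_m(c)+t_m(d)$ and for the two escape times of Theorem 3.5.

*For nested spans*, use keys $(m_1,m_2,m)$. The chord $c$ takes all $(m_1,m_2)\in R(l_c)\times L(r_c)$ with $m_1<m_2$, with both choices of $m\in\{m_1,m_2\}$. The chord $d$ takes all $(m_1,m_2)\in L(l_d)\times R(r_d)$, with only the choice of $m$ made in Lemma 3.4. That choice does not depend on $c$. One key is shared if $I_d\subseteq I_c^\circ$, and none otherwise. Under each key, store the records for the formula of Lemma 3.4. ∎

## 6 The Wiener index and distance labels

By Proposition 5.3, it remains to deal with $\varepsilon$, which Lemma 4.2 expresses by empty rectangles.

### 6.1 Summing the distances

**Lemma 6.1.** *For an input as in Lemma 4.3, the number of pairs $(A,B)$ with $A\times B$ empty can be computed in time $\tilde O(q^{4/3})$.*

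*Proof.* We count the nonempty rectangles. Build a balanced search tree on all $x$-coordinates in the input. The *slab* of a node is the range of keys in its subtree. Assign each $A$ to the highest node $u$ whose key it contains. Then $A$ lies in the slab of $u$. Let $a_u$ be the number of intervals assigned to $u$. Define nodes $v$ and numbers $b_v$ similarly on the $y$-axis.

The *cell* $(u,v)$ is the product of the two slabs. Let it contain $p_{uv}$ points. Then $\sum p_{uv}=O(q\log^2q)$, and only cells with $p_{uv}>0$ contribute. We give two ways to compute the contribution of a cell.

First, given $u$ and an interval $B$, consider the points with ordinate in $B$. Find their nearest abscissas on either side of the key of $u$, allowing equality. An interval $A$ assigned to $u$ gives an empty rectangle exactly when it lies strictly between these two values. Range trees therefore count such $A$ in polylogarithmic time. Together with the symmetric query, this handles a cell in time $\tilde O(\min(a_u,b_v))$.

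Second, the intervals assigned to $v$ form $O(p_{uv}^2)$ classes, according to which ordinates of the cell's points they contain. Range counting gives the class sizes. Intervals containing none of these ordinates contribute nothing. For each other class, make one query as above, using the smallest interval containing its ordinates. This takes time $\tilde O(p_{uv}^2)$.

Use the second method when $p_{uv}\le q^{1/3}$, at total cost $\tilde O(q^{4/3})$. Use the first method for the other $\tilde O(q^{2/3})$ cells. Those with $a_u\le q^{2/3}$ cost $\tilde O(q^{4/3})$ in total. At most $q^{1/3}$ nodes have $a_u>q^{2/3}$, and all cells of one such node together cost $\tilde O(\sum_v b_v)=\tilde O(q)$. ∎

**Theorem 6.2.** *The Wiener index of a circle graph can be computed from its chord diagram in time $\tilde O(n^{4/3})$.*

*Proof.* We first sum the function $f$ of Proposition 5.3 by range searching, in the manner of Cabello and Knauer [CK09]. There are $\tilde O(n)$ records. The pairs $(u,v)$ reaching a given leaf of $F$ are described by constantly many comparisons between a function of $u$ and a function of $v$. The output at that leaf has the form $\lambda(u)+\mu(v)$. For each leaf, one range count and one range sum per record $u$ therefore give its total contribution. This takes time $\tilde O(n)$.

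It remains to add $\varepsilon(c,d)$ over all pairs with $r_c<l_d$. By Lemmas 4.2 and 6.1, this takes time $\tilde O(\sum_m n_m^{4/3})=\tilde O(n^{4/3})$. ∎

### 6.2 Labelling the vertices

**Lemma 6.3.** *Fix $q$ points with distinct abscissas and distinct ordinates. Intervals on the two axes can be given labels of $O(\sqrt q)$ bits such that the labels of $A$ and $B$ determine whether $A\times B$ is empty.*

*Proof.* Put $b=\lceil\sqrt q\rceil$. Partition the points by abscissa into at most $b$ *columns*, each with at most $b$ consecutive points. Partition them similarly by ordinate into *rows*. Fix an order on each intersection of a column and a row.

A column is *full* for $A$ if $A$ contains all its abscissas, and *partial* if $A$ contains some but not all. At most two columns are partial. The label of $A$ records:

1. which columns are full and which are partial;
2. for each row, whether $A$ contains the abscissa of one of its points;
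3. for each partial column and each row, one membership bit per point of their intersection, followed by a separator.

This takes $O(b)$ bits. Label $B$ symmetrically, using the same orders on the intersections.

Items 1 and 2 determine whether $A\times B$ contains a point of a column full for $A$ or of a row full for $B$. Any other point of $A\times B$ lies in a partial column and a partial row. Comparing the bits of item 3 determines whether there is such a point. ∎

Conversely, every instance of the rectangle problem occurs in a circle graph.

**Lemma 6.4.** *For an input as in Lemma 4.3, one can construct in time $O(q\log q)$ a diagram with $O(q)$ chords and a connected circle graph, with the following property. Each input interval is represented by a chord, and $\operatorname{dist}(A,B)=2+[A\times B\text{ is empty}]$ for all $A,B$.*

*Proof.* Divide the circle into four consecutive parts $X,Y,X',Y'$. Lay the $x$-axis along $X$ and the $y$-axis along $Y$. Enlarge the intervals slightly and break ties, preserving which coordinates lie in which intervals.

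Each interval becomes the chord joining its ends. Each point becomes the chord joining its two coordinates. Add a helper chord from inside each $A$ to $X'$, and from inside each $B$ to $Y'$. Finally, add a chord from the boundary between $X$ and $Y$ to the boundary between $X'$ and $Y'$. It crosses all point chords and helpers, so the graph is connected.

The chords $A$ and $B$ do not cross, and their common neighbours are exactly the points of $A\times B$. Their helpers cross, giving a path of length three. ∎

**Remark 6.5.** Take the intervals to be the single coordinates of a grid. Then any $0/1$ matrix occurs as the relation $\operatorname{dist}(A,B)\le2$. Hence balls of radius two in circle graphs have unbounded VC-dimension. Similar diagrams are used in [ACJ+20] to count circle graphs.

**Theorem 6.6.** *The optimal label size for exact distances in $n$-vertex circle graphs is $\Theta(\sqrt n)$ bits.*

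*Proof.* The label of $c$ contains its ends and its two record lists from Proposition 5.3, which have polylogarithmic size. For each $m\in R(r_c)\cup L(l_c)$, it also contains $m$ and the label of $A_m(c)$ given by Lemma 6.3 for $P_m$. By Lemma 4.2 and Proposition 5.3, two such labels determine the distance. The numbers $n_m$ decrease geometrically along each path of the cut tree, so the label has $O(\sqrt n)$ bits.

For the lower bound we use the counting method of [GPPR04]. Lemma 6.4 encodes any $N\times N$ binary matrix with at most $N^2+4N+1$ chords. Take the largest $N$ for which this is at most $n$, and pad to $n$ chords with parallel copies of the last chord. The labels of the $2N$ interval chords determine the matrix. Labels of at most $\ell$ bits must therefore satisfy $2N(\ell+1)\ge N^2$, so $\ell=\Omega(\sqrt n)$. ∎

### 6.3 An obstacle to summing in near-linear time

A *tetrahedron* in a 3-uniform hypergraph is a set of four vertices all of whose triples are edges. The following reduction is in the style of the encodings of hypercliques by boxes in [Kün22, Cha23].

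**Proposition 6.7.** *Suppose the Wiener index can be computed from a chord diagram in time $\tilde O(n^\gamma)$, where $\gamma\ge1$. Then the tetrahedra of a 4-partite 3-uniform hypergraph with parts of size $N$ can be counted in time $\tilde O(N^{3\gamma})$.*

*Proof.* Identify each of the parts $U,V,S,T$ with $\{1,\dots,N\}$, and write $\bar s=N+1-s$. For each edge $(u,s,t)\in U\times S\times T$, take the $x$-interval $[3Nu-s,\,3Nu+t]$. For each edge $(v,s',t')\in V\times S\times T$, take the $y$-interval $[3Nv-\overline{s'},\,3Nv+\overline{t'}]$.

Fix $\sigma,\tau\in\{0,1\}$. The rectangle of two such edges contains the point $(3Nu-i,\,3Nv-\bar j)$ exactly when $s\ge i$ and $s'\le j$. It contains no such point defined for another pair $(u,v)$. For every $u,v$, include these points for:

- $j=i-1$, where $2\le i\le N$;
- $j=i$, whenever $\sigma=0$ or $(u,v,i)\in U\times V\times S$ is not an edge.

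The indicator that the rectangle avoids all of them is
$$[s<s']+\sigma\,[s=s'\text{ and }(u,v,s)\text{ is an edge}].$$
Include the points $(3Nu+i,\,3Nv+\bar j)$ by the same rule, with $\tau$ and $T$ in place of $\sigma$ and $S$. The number of empty rectangles is then a multilinear polynomial in $\sigma,\tau$. Its coefficient of $\sigma\tau$ is the number of tetrahedra. So four counting instances of size $O(N^3)$ suffice.

For each instance, apply Lemma 6.4. Replace each chord $A$ by $a$ parallel copies and each chord $B$ by $b$ parallel copies. Distances between copies of distinct chords are unchanged. The Wiener index thus has the form
$$ab\sum_{A,B}\operatorname{dist}(A,B)+g(a)+g'(b).$$
Its four values for $a,b\in\{1,2\}$ determine the sum, and hence the number of empty rectangles. ∎

Tetrahedra can now be found in truly subquartic time [Fis26, CIMY26], so Proposition 6.7 is not evidence that the exponent $4/3$ is optimal. It does show that a near-linear algorithm for the Wiener index would count tetrahedra in time $\tilde O(N^3)$, essentially the size of the input. We know of no such algorithm. The exact exponent for the Wiener index remains open, as does the question of removing the logarithmic factors from Theorem 4.7.
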